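\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\as}{\operatorname{asdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Asymptotic dimension of solvable groups via colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hurewicz type formula for the asymptotic
dimension of arbitrary groups by adding two colorings. Combining it with a
pigeonhole argument in homology, we show that the asymptotic dimension of
every virtually solvable group equals its Hirsch length. This contains the
theorems of Dranishnikov and Smith on solvable and virtually polycyclic groups.
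\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is a short proof of the formula
\[
\as\Gamma=h(\Gamma)
\]
for virtually solvable groups $\Gamma$, where $h$ is the Hirsch length.
Dranishnikov and Smith \cite{DS} proved the inequality $\as\Gamma\le h(\Gamma)$
for solvable groups and the equality for virtually polycyclic groups.
Finn-Sell and Wu \cite{FW} extended the inequality to elementary amenable
groups, and the equality to split extensions with locally finite kernel and
virtually polycyclic quotient. We have not seen the equality stated for all
virtually solvable groups. Here it takes no more work than the polycyclic case,
apart from three lines for infinite Hirsch length.

The upper bound comes from the Hurewicz type formula
$\as G\le\as K+\as G/K$ of \cite{BD,DS}. The simplest earlier proof known to us
is due to Brodskiy, Dydak, Levin and Mitra \cite{BDLM}. It builds Ostrand
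covers both for the base and for the map, controls their components by two
parameters, and intersects them using Kolmogorov's trick. In \S2 we keep only
the finite union argument of that paper (Lemma~\ref{fiber}). The rest is
replaced by the single formula \eqref{sum}, which is modeled on labeling the
vertex $(i,j)$ of a product of two simplices by $i+j$.

The lower bound in \cite{DS} uses lattices in Lie groups, coarse cohomology
and a $\lim^1$ argument. Another known route compares asymptotic dimension
with cohomological dimension, under finiteness assumptions such as a finite
classifying space \cite{Gr,Dr,Ma}. In \S3 we use homology, which needs no such
assumptions and no auxiliary space. The geometric input is only that a simplex
with $n+1$ vertices and $n$ colors has two vertices of the same color. The
algebraic input is Stammbach's computation of homological dimension \cite{St},
whose short proof is included. Beyond that we use only textbook facts on the
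homology of groups \cite{Br}.

\medskip

We write $[n]=\{0,\dots,n\}$, and $B_r(x)$ for the closed ball of radius $r$
about $x$. An \emph{$r$-chain} in a metric space $X$ is a finite sequence in
which consecutive points are at distance at most $r$. A map $c\colon X\to[n]$
is an \emph{$(r,R)$-coloring} if every monochromatic $r$-chain has diameter at
most $R$. Two points lie in the same \emph{component} of such a coloring if a
monochromatic $r$-chain joins them. Thus components have diameter at most $R$,
and points of the same color at distance at most $r$ lie in the same component.

\begin{definition}
We have $\as X\le n$ if for every $r>0$ there is an $(r,R)$-coloring
$X\to[n]$ for some $R>0$.
\end{definition}

This is a well-known rewording \cite{BDLM,BCL} of Gromov's definition
\cite{Gr}, which asks for a cover by $n+1$ families that are $r$-disjoint and
$R$-bounded. Given the families, color each point by the first family that
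covers it. Given a coloring, sort its components by color.

\begin{proposition}\label{move}
Let $q\colon A\to B$ be a map between subsets of a metric space, with
$d(x,q(x))\le t$ for all $x\in A$. If $c$ is an $(r+2t,R)$-coloring of $B$, then
$c\circ q$ is an $(r,R+2t)$-coloring of $A$.
\end{proposition}

\begin{proof}
The map $q$ changes distances by at most $2t$.
\end{proof}

\section{Asymptotic dimension of group extensions}

Finitely generated groups carry word metrics. We begin with the localization
theorem of \cite{DS}, with essentially its original proof.

\begin{theorem}\label{local}
Let $d$ be a left invariant metric with finite balls on a group $G$. Then
$\as(G,d)=\sup\as F$, taken over the finitely generated subgroups $F$ of $G$.
\end{theorem}

\begin{proof}
On $F$, both $d$ and the word metric are left invariant with finite balls, so a
bound on a distance in either metric gives a bound in the other. Hence
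$\as F=\as(F,d)\le\as(G,d)$. Conversely, given $r$, let $F$ be generated by
$B_r(e)$. An $r$-chain stays in one left coset of $F$. So translating an
$(r,R)$-coloring of $(F,d)$ to each coset gives an $(r,R)$-coloring of $G$.
\end{proof}

\begin{definition}[\cite{DS}]
For an arbitrary group $G$, the number $\as G$ is the supremum of $\as F$ over
its finitely generated subgroups $F$.
\end{definition}

Clearly $\as$ does not increase on passing to a subgroup.

Now let $f\colon X\to Y$ be a $1$-Lipschitz map of metric spaces. We write
$\as f\le n$ if for all $r,\rho>0$ there is an $R$ such that every set
$A\subset X$ with $\diam f(A)\le\rho$ has an $(r,R)$-coloring $A\to[n]$.

\begin{lemma}\label{fiber}
Let $\as f\le n$ and $\as Y\le m$. For all $r,D>0$ there are a number $R$ and a
map $c\colon X\to[n]$ such that every monochromatic $r$-chain whose image in $Y$
has diameter at most $D$ has diameter at most $R$.
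\end{lemma}

\begin{proof}
Choose a $(D,\rho)$-coloring $Y\to[m]$. Call the preimage of a component of
color $k$ a \emph{block of level $k$}. The blocks partition $X$. Put $r_0=r$.
For $k=0,\dots,m$ in turn, use $\as f\le n$ to give all blocks of level $k$ an
$(r_k,R_k)$-coloring by $[n]$, and put $r_{k+1}=R_k+2r_k$. This defines $c$.

Let $x_0,\dots,x_l$ be a chain as in the statement. Its points of any one level
lie in a single block. We show by induction on $k\le m+1$ that
\emph{if $i<j$ and all terms strictly between $x_i$ and $x_j$ have level less
than $k$, then $d(x_i,x_j)\le r_k$.}
For $k=0$ the two terms are consecutive. To pass from $k$ to $k+1$, delete the
intermediate terms of level less than $k$. By induction an $r_k$-chain from
$x_i$ to $x_j$ remains. Its interior terms, if any, form a monochromatic
$r_k$-chain in one block of level $k$. Hence $d(x_i,x_j)\le r_k+R_k+r_k$.
So $R=r_{m+1}$ works.
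\end{proof}

\begin{theorem}[\cite{BD,BDLM}]\label{maps}
If $\as f\le n$ and $\as Y\le m$, then $\as X\le n+m$.
\end{theorem}

\begin{proof}
Fix $r>0$ and choose an $(r+2nr,S)$-coloring $b\colon Y\to[m]$. For $i\in[n]$ let
\[
b_i(y)=\max\{b(z)\mid z\in B_{ir}(y)\}.
\]
By Proposition~\ref{move}, each $b_i$ is an $(r,D)$-coloring with $D=S+2nr$.
Take $c$ and $R$ from Lemma~\ref{fiber} for these $r$ and $D$, and define
$a\colon X\to[n+m]$ by
\begin{equation}\label{sum}
a(x)=c(x)+b_{c(x)}(f(x)).
\end{equation}
If $d(x,x')\le r$ and $c(x)=i<j=c(x')$, then
$B_{ir}(f(x))\subset B_{jr}(f(x'))$, and so $a(x)<a(x')$. Consequently, along
an $r$-chain on which $a$ is constant, $c$ has a constant value $i$, and then
$b_i\circ f$ is constant too. The image of the chain therefore has diameter at
most $D$, and the chain itself has diameter at most $R$. Thus $a$ is an
$(r,R)$-coloring.
\end{proof}

\begin{theorem}[Hurewicz type formula]\label{hur}
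Every homomorphism of groups $\phi\colon G\to H$ with kernel $K$ satisfies
\[
\as G\le\as K+\as H.
\]
\end{theorem}

\begin{proof}
By the definition of $\as$ we may assume that $G$ is finitely generated and
$\phi$ is onto. Use the word metrics of a finite generating set and of its
image, so that $\phi$ is $1$-Lipschitz. By Theorem~\ref{local}, the restricted
metric on $K$ has asymptotic dimension $\as K$. In view of Theorem~\ref{maps},
it suffices to show that $\as\phi\le\as K$.

Let $\diam\phi(A)\le\rho$. After a left translation, $e\in A$. For each $x\in A$
choose $w\in B_\rho(e)$ with $\phi(w)=\phi(x)$. Then $q(x)=xw^{-1}$ lies in $K$,
within distance $\rho$ of $x$. By Proposition~\ref{move}, an
$(r+2\rho,R)$-coloring of $K$ gives an $(r,R+2\rho)$-coloring of $A$, and this
bound does not depend on $A$.
\end{proof}

\begin{remark}
The version for actions \cite[Theorem 2.2]{DS} follows as well. Let $\Gamma$ act
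by isometries on a metric space $Y$, and let
$W_\rho=\{g\mid d(gy_0,y_0)\le\rho\}$. For a finitely generated $F\subset\Gamma$,
the orbit map $F\to Y$ is $1$-Lipschitz after rescaling. A subset of $F$ whose
image has diameter at most $\rho$ lies in a left translate of $W_\rho\cap F$. So
$\as\Gamma\le n+\as Y$ whenever all the sets $W_\rho\cap F$ have asymptotic
dimension at most $n$.
\end{remark}

\section{Asymptotic dimension of virtually solvable groups}

The \emph{rank} of an abelian group $A$ is $\rk A=\dim_\Q(A\otimes\Q)$.

\begin{definition}
Let $1=G_0\subset\dots\subset G_s=\Gamma$ be a series of normal subgroups of
$\Gamma$ with abelian factors, for instance the derived series of a solvable
group. The \emph{Hirsch length} is
\[
h(\Gamma)=\sum_i\rk(G_{i+1}/G_i)\in\{0,1,\dots,\infty\}.
\]
The Hirsch length of a virtually solvable group is that of a solvable normal
subgroup of finite index.
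\end{definition}

Independence of the choices is classical. It also follows from the proofs
below, which work for any choice.

\begin{proposition}\label{upper}
If $\Gamma$ is solvable, then $\as\Gamma\le h(\Gamma)$.
\end{proposition}

\begin{proof}
Finite groups have asymptotic dimension $0$. Coloring long intervals alternately
shows that $\as\Z\le1$. A finitely generated subgroup of an abelian group $A$ is
the product of a finite group and $\Z^j$ with $j\le\rk A$, so $\as A\le\rk A$ by
Theorem~\ref{hur}. Now apply that theorem along the series.
\end{proof}

From here on, $G$-modules are modules over $\Q G$. The \emph{rational
homological dimension} $\operatorname{hd}G$ is the supremum of those $n$ for
which $H_n(G;M)\ne0$ for some $G$-module $M$.

\begin{lemma}[Stammbach \cite{St}]\label{stam}
If $\Gamma$ is solvable and $h=h(\Gamma)<\infty$, then $\operatorname{hd}\Gamma=h$.
\end{lemma}

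\begin{proof}
We use induction on the length of the series, the trivial group being clear.
Let $A=G_1$ and $k=\rk A$. Each finitely generated subgroup of $A$ is the product
of a finite group and $\Z^j$ with $j\le k$. Since homology commutes with directed
unions, $\operatorname{hd}A\le k$. Hence the Hochschild--Serre spectral sequence
\cite[VII.6]{Br}
\[
E^2_{pq}=H_p(\Gamma/A;H_q(A;M))\ \Longrightarrow\ H_{p+q}(\Gamma;M)
\]
is concentrated in the rectangle $p\le h-k$, $q\le k$. This gives
$\operatorname{hd}\Gamma\le h$ and
\[
H_h(\Gamma;M)=H_{h-k}(\Gamma/A;H_k(A;M)).
\]
The $\Gamma/A$-module $L=H_k(A;\Q)\cong\Lambda^k(A\otimes\Q)$
\cite[V.6.4]{Br} is one-dimensional. By induction there is a $\Gamma/A$-module
$N$ with $H_{h-k}(\Gamma/A;N)\ne0$. Take $M=L^*\otimes N$, with $A$ acting
trivially. Then $H_k(A;M)=L\otimes M\cong N$, so $H_h(\Gamma;M)\ne0$.
\end{proof}

The infinite chains in the next proof are those of Roe's coarse homology
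\cite{Ro}. Its first step, enlarging the coefficients in top degree, is in the
spirit of Sauer's work \cite{Sa}. Its last step has a counterpart for groupoids
in \cite{BDGW}.

\begin{proposition}\label{lower}
If $\operatorname{hd}G=n<\infty$, then $\as G\ge n$.
\end{proposition}

\begin{proof}
Choose $M$ with $H_n(G;M)\ne0$. Since homology commutes with directed unions,
$H_n(F;M)\ne0$ for some finitely generated $F\subset G$. Also
$\operatorname{hd}F\le n$, by Shapiro's lemma
$H_*(F;N)=H_*(G;\operatorname{Ind}_F^GN)$. So we may assume that $G$ is finitely
generated, and that $n\ge1$.

Let $\widetilde M$ be the module of all functions $u\colon G\to M$, with
$(gu)(x)=u(xg)$. It contains $M$ through $v\mapsto(x\mapsto xv)$. The exact
sequence
\[
0=H_{n+1}(G;\widetilde M/M)\to H_n(G;M)\to H_n(G;\widetilde M)
\]
shows that $H_n(G;\widetilde M)\ne0$.

We describe this group by chains. Let $C_k=\Lambda^{k+1}(\Q G)$ be the space of
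oriented $k$-chains of the full simplex on the vertex set $G$. Its generators
$[x_0,\dots,x_k]$ are alternating, so they vanish when a vertex is repeated. The
complex $C_*$ is a projective resolution of $\Q$: a simplex is acyclic, and
antisymmetrization makes $C_k$ a direct summand of the free module
$\Q[G^{k+1}]$. The chain map
\[
\sigma\otimes u\ \longmapsto\ \sum_{x\in G}u(x)\cdot x\sigma
\]
identifies $C_*\otimes_G\widetilde M$ with the complex of possibly infinite sums
of oriented simplices \emph{of uniformly bounded diameter}, with coefficients in
the vector space $M$. Indeed, for ordered tuples each $G$-orbit is free and
contributes one copy of $\widetilde M$, and a set of tuples has uniformly bounded
diameters exactly when it meets only finitely many orbits. Antisymmetrizing both
sides gives the oriented statement.

Suppose that $\as G\le n-1$. Let $z$ be an $n$-cycle in this complex, with
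simplices of diameter at most $r$. Choose an $(r,R)$-coloring of $G$ with $n$
colors, and let $p\colon G\to G$ collapse each component to one of its points.
Every simplex of $z$ has two vertices of the same color, and $p$ identifies them.
Hence $p_*z=0$. Order $G$ linearly and define the usual prism operator, for
$x_0<\dots<x_k$, by
\[
P[x_0,\dots,x_k]=\sum_i(-1)^i[x_0,\dots,x_i,p(x_i),\dots,p(x_k)].
\]
It satisfies $\partial P+P\partial=p_*-\mathrm{id}$. Since $p$ moves points by at
most $R$ and balls are finite, $Pz$ is a well-defined chain with simplices of
diameter at most $r+2R$. Thus $z=-\partial Pz$ is a boundary. So
$H_n(G;\widetilde M)=0$, a contradiction.
\end{proof}

\begin{theorem}
For every virtually solvable group $\Gamma$, and in particular for every
virtually polycyclic group,
\[
\as\Gamma=h(\Gamma).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{hur}, passing to a normal subgroup of finite index does not change
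$\as$, so let $\Gamma$ be solvable. If $h(\Gamma)<\infty$, combine
Proposition~\ref{upper}, Lemma~\ref{stam} and Proposition~\ref{lower}.

If $h(\Gamma)=\infty$, we reduce to the finite case as in \cite[\S4]{EGR}. Let
$G_{i+1}/G_i$ be the lowest factor of infinite rank. For every $k$ it contains a
copy of $\Z^k$, whose preimage $B\subset G_{i+1}$ has $k\le h(B)<\infty$.
Therefore $\as\Gamma\ge\as B\ge k$.
\end{proof}

\end{document}
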